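\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathfrak{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title{From the Kostant form of $\U(sl_n^+)$ to the Borel--Schur
algebra, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
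\maketitle

\begin{abstract}
Santana and Yudin proved that the Borel--Schur algebra $S^+(n,r)$ is
the quotient, by a strong idempotent ideal, of a skew product built
from the Kostant form of $\U(sl_n^+)$. As a consequence, a (minimal)
graded projective resolution of the trivial module over the Kostant
form yields a (minimal) projective resolution of every simple
$S^+(n,r)$-module. We give a short proof of these results. It passes
from $sl_{j-1}^+$ to $sl_j^+$ by means of a single short exact
sequence.
\end{abstract}

\section*{Introduction}

Over an infinite field $\K$, the homogeneous polynomial representations
of $\GL_n(\K)$ of degree $r$ are the modules over the Schur algebra
$S(n,r)$~\cite{green}. By a vanishing theorem of
Woodcock~\cite{vanishing}, projective resolutions of Weyl modules can
be induced from projective resolutions of one-dimensional modules
$\K_\lambda$ over the Borel subalgebra $S^+(n,r)$. For resolutions
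obtained in this way, see~\cite{santana,advances}.

Santana and Yudin~\cite{sy} showed that one resolution serves for all
$r$ and all $\lambda$. Let $A$ be the Kostant form of $\U(sl_n^+)$ over
$\K$, and let $C$ be its skew product with the algebra of functions on
$\Z^n$. Let $\bar e\in C$ be the indicator function of the complement
of the set $\Lambda(n,r)$ of compositions of $r$. The main results
of~\cite[\S2.4]{sy} are the following.
\begin{enumerate}
\item The algebra $C/C\bar eC$ has an explicit monomial basis and is
isomorphic to $S^+(n,r)$.
\item The ideal $C\bar eC$ is strong idempotent.
\item For each $\lambda\in\Lambda(n,r)$, an explicit functor
$F_\lambda$ takes (minimal) graded projective resolutions of the
trivial $A$-module to (minimal) projective resolutions of $\K_\lambda$.
\end{enumerate}
Their proof first truncates $C$ to a finite convex set of weights. It
then removes the unwanted weights one at a time, in a specially
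constructed order, and follows a basis through the resulting chain of
heredity ideals.

Statement 2 is the counterpart of another theorem of
Woodcock~\cite{borel}: extension groups between polynomial modules of
degree $r$ are the same over the Borel subgroup and over the
Borel--Schur algebra. The proof in~\cite{borel} uses the cohomology of
line bundles on Schubert varieties. The shortest earlier proof known to
us is that of Donkin, Santana and Yudin~\cite[\S5]{dsy}, which was
influenced by unpublished work of Woodcock. It also covers the quantum
case, which we do not treat. It combines a vanishing lemma for
comodules, the Grothendieck spectral sequence for the largest
polynomial submodule, an induction on cohomological degree, and a
filtration of the coordinate ring by powers of the determinant. To
reach 1--3 from there, one still has to pass from comodules to
$C$-modules and to identify $C/C\bar eC$.

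Here we prove 1--3 directly, using only Kostant's basis of $A$ and the
elementary properties of $\Tor$. Instead of a chain of quotients of
$C$, we use the chain of \emph{subalgebras}
$C_1\subset\dots\subset C_n=C$, where $C_j$ involves the root vectors
in the first $j$ columns. Let $J_j$ be the annihilator of tensor space
in $C_j$, and let $\eta_j$ be the indicator function of the weights
with negative $j$-th coordinate. Everything follows from the relations
\[
J_j=C_jJ_{j-1}+\eta_jC_j,\qquad C_j\eta_j\subset\eta_jC_j .
\]
The first says that the new relations in column $j$ have weights with
negative $j$-th coordinate. The second says that $C_j$ cannot increase
this coordinate. Hence the new relations have a projective resolution
lying entirely outside $\Lambda(n,r)$, and they contribute nothing to
$\Tor$.

Several ingredients come from earlier work. The algebra $C$, the
functors $F_\lambda$, the factorisation of $A$ by columns and the
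sorting of weights by the signs of their coordinates are
from~\cite{sy}. A single coordinate of the weights is also what forces
the vanishing in~\cite[Lemma~5.1]{dsy}. Resolutions are induced from
triangular subrings in the criterion for stratifying ideals
of~\cite{twisted}, and Proposition~\ref{step} is in the same spirit.
Indexing a basis by matrices whose diagonal entries may be negative
goes back to~\cite{blm}. We claim no novelty for Lemma~\ref{action}:
for similar descriptions of bases of Schur algebras,
see~\cite{blm,doty}. What we add is the induction along the subalgebras
$C_j$.

Section~\ref{general} contains the homological algebra. In
Section~\ref{application} we fix notation, compute the action of $C$ on
tensor space, and prove 1--3 as Theorems~\ref{presentation},
\ref{strong} and~\ref{functor}.

\section{Strong idempotent ideals and triangular idempotents}
\label{general}

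Rings have an identity, which their subrings share. Modules are left
modules unless stated otherwise.

\subsection{Strong idempotent ideals}

Let $I$ be an ideal of a ring $R$, and put $S=R/I$.

\begin{definition}[\cite{apt}]
The ideal $I$ is \emph{strong idempotent} if $\Tor_i^R(S,Y)=0$ for all
$S$-modules $Y$ and all $i>0$.
\end{definition}

The next lemma is standard; see~\cite[\S1]{apt}
and~\cite[Theorem~4.4]{gl}.

\begin{lemma}\label{standard}
Suppose that $\Tor_i^R(S,S)=0$ for all $i>0$. Then $I$ is strong
idempotent, and $S\otimes_R-$ takes every $R$-projective resolution of
an $S$-module $Y$ to an $S$-projective resolution of $Y$. Moreover,
$\Ext$ and $\Tor$ between $S$-modules are the same over $R$ and
over~$S$.
\end{lemma}

\begin{proof}
Let $Q_\bullet$ be a free resolution of $Y$ over $S$. Its terms are
acyclic for $S\otimes_R-$, so
$\Tor_i^R(S,Y)=H_i(S\otimes_RQ_\bullet)=H_i(Q_\bullet)$. This is $Y$
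for $i=0$ and zero for $i>0$. Hence, if $P_\bullet$ is an
$R$-projective resolution of $Y$, the complex $S\otimes_RP_\bullet$ of
projective $S$-modules resolves $Y$. Applying $\Hom_S(-,Y')$ or
$X\otimes_S-$ to this complex gives the last assertion.
\end{proof}

\subsection{Triangular idempotents}

Call an idempotent $\eta\in R$ \emph{triangular} if
$R\eta\subset\eta R$. In this case $\eta R$ is a two-sided ideal.

\begin{lemma}\label{support}
If $\eta$ is triangular and acts as the identity on an $R$-module $L$,
then $L$ has a projective resolution by direct sums of copies of
$R\eta$.
\end{lemma}

\begin{proof}
Since $L=\eta L$, some direct sum of copies of $R\eta$ maps onto $L$.
The element $\eta$ acts as the identity on $R\eta$, and therefore on
the kernel of this map. Repeat with the kernel in place of $L$.
\end{proof}

\begin{proposition}\label{step}
Let $R'\subset R$ be a subring over which $R$ is free as a right
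module. Let $J'$ be a left ideal of $R'$, let $\eta\in R$ be a
triangular idempotent, and put $J=RJ'+\eta R$. If $X$ is a right
$R$-module with $X\eta=0$, then
\[
\Tor_i^R(X,R/J)\cong\Tor_i^{R'}(X,R'/J')\qquad\text{for all }i\ge0 .
\]
\end{proposition}

\begin{proof}
Consider the exact sequence
\[
0\to J/RJ'\to R\otimes_{R'}(R'/J')\to R/J\to0 .
\]
The element $\eta$ acts as the identity on $J/RJ'$, and
$X\otimes_RR\eta=X\eta=0$. By Lemma~\ref{support},
$\Tor_i^R(X,J/RJ')=0$ for all $i\ge0$. So $\Tor_i^R(X,-)$ has the same
value on the other two terms. Since $R$ is free over $R'$, the functor
$R\otimes_{R'}-$ preserves projective resolutions. Hence the value on
the middle term is $\Tor_i^{R'}(X,R'/J')$.
\end{proof}

\section{Application to Borel--Schur algebras}
\label{application}

Fix a field $\K$ and positive integers $n$ and $r$. Let
$\Lambda=\Lambda(n,r)\subset\Z^n$ be the set of vectors with
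non-negative coordinates of sum $r$. Let
$\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$,
and let $\Psi$ be the monoid generated by the vectors
$\varepsilon_i-\varepsilon_j$ with $i<j$.

\subsection{The Kostant form and the skew product}

The matrix units $e_{ij}$, $i<j$, form a basis of the complex Lie
algebra $sl_n^+$. Put $e_{ij}^{(k)}=e_{ij}^k/k!\in\U(sl_n^+)$. Given
non-negative integers $\omega_{ij}$, $i<j$, set
\[
c_j(\omega)=\prod_{i<j}e_{ij}^{(\omega_{ij})},\qquad
e^{(\omega)}=c_n(\omega)\cdots c_3(\omega)c_2(\omega).
\]
The factors within one column $c_j(\omega)$ commute. Kostant's
theorem~\cite{kostant} states that the monomials $e^{(\omega)}$ form a
$\Z$-basis of the subring of $\U(sl_n^+)$ generated by all
$e_{ij}^{(k)}$. The \emph{Kostant form} $A$ is the tensor product of
this subring with $\K$. It is $\Psi$-graded by
$\deg e_{ij}^{(k)}=k(\varepsilon_i-\varepsilon_j)$. We write
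$A_+$ for the ideal spanned by the homogeneous elements of non-zero
degree, and $\K_A=A/A_+$ for the trivial module.

Let $B$ be the algebra of all functions $\Z^n\to\K$. Write $\chi_Z$ for
the indicator function of $Z\subset\Z^n$, and $\chi_\mu$ for that of a
point $\mu$. The \emph{skew product} $C$ is the space $A\otimes B$,
with $A$ and $B$ as subalgebras, with $af=a\otimes f$, and with
\[
fa=af^\gamma,\qquad f^\gamma(z)=f(z+\gamma),
\]
for $f\in B$ and $a\in A$ of degree $\gamma$.\footnote{The shift is
printed with the opposite sign in~\cite[\S2.4]{sy}. The computations
there use the rule~\eqref{shift}, as we do.} Equivalently,
\begin{equation}\label{shift}
a\chi_Z=\chi_{Z+\gamma}\,a .
\end{equation}
Put $e=\chi_\Lambda$ and $\bar e=1-e$.

For $1\le j\le n$, the monomials $c_j(\omega)\cdots c_2(\omega)$ span a
subalgebra $A_j\subset A$, namely the Kostant form for $sl_j^+$. Put
$C_j=A_j\otimes B$, so that
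\[
B=C_1\subset C_2\subset\dots\subset C_n=C .
\]
For $j\ge2$, the monomials in column $j$ form a basis of $C_j$ as a
right $C_{j-1}$-module.

Let $W$ be the set of upper triangular integer $n\times n$ matrices
$\omega$ whose off-diagonal entries are non-negative and whose vector
$\mu(\omega)$ of column sums lies in $\Lambda$. Diagonal entries may be
negative. A matrix in $W$ is determined by its off-diagonal entries and
its column sums, and these can be chosen independently. Hence the
elements
\[
x_\omega=e^{(\omega)}\chi_{\mu(\omega)},\qquad\omega\in W,
\]
form a basis of $Ce$. Those with no off-diagonal entries beyond column
$j$ form a basis of $C_je$. Let $T(n,r)\subset W$ be the set of
matrices with non-negative diagonal.

\subsection{Tensor space and the algebra $S^+(n,r)$}

The space $E=(\K^n)^{\otimes r}$ has a basis $v_w$ indexed by the words
$w$ of length $r$ in the letters $1,\dots,n$. The weight
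$\wt(w)\in\Lambda$ records how often each letter occurs. For
$\omega\in T(n,r)$, define $\xi_\omega\in\End(E)$ by
$\xi_\omega v_w=\sum v_u$, where the sum is over the words $u$ such
that
\[
\#\{t\mid u_t=i,\ w_t=j\}=\omega_{ij}\qquad\text{for all }i,j .
\]
The matrices of the $\xi_\omega$ are non-zero and have disjoint
supports, so the $\xi_\omega$ are linearly independent. Their span is
the \emph{Borel--Schur algebra} $S^+=S^+(n,r)$, and they are Green's
basis of it~\cite{green2}.

For infinite $\K$, this agrees with the definition of $S^+$ as the span
of the operators $g^{\otimes r}$ with $g\in\GL_n(\K)$ upper triangular.
Indeed,
$g^{\otimes r}=\sum_{\omega\in T(n,r)}
\bigl(\prod_{i\le j}g_{ij}^{\omega_{ij}}\bigr)\xi_\omega$,
and the coefficients are linearly independent functions of $g$.

On $(\C^n)^{\otimes r}$, the element $e_{ij}$ acts as a sum of $r$
commuting operators of square zero. Thus $e_{ij}^{(k)}v_w$ is the sum
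of the $v_u$ over all words $u$ obtained from $w$ by changing $k$ of
the letters $j$ into $i$. This action preserves the lattice spanned by
the $v_w$, so it defines an action of $A$ on $E$. An element of degree
$\gamma$ adds $\gamma$ to weights. Therefore the rule
$fv_w=f(\wt(w))v_w$, for $f\in B$, extends the action to a homomorphism
\[
\rho\colon C\to\End(E),\qquad\text{with }\rho(\bar e)=0 .
\]

\begin{lemma}\label{action}
Let $\omega\in W$. Then $\rho(x_\omega)=\xi_\omega$ if
$\omega\in T(n,r)$, and $\rho(x_\omega)=0$ otherwise.
\end{lemma}

\begin{proof}
Put $\mu=\mu(\omega)$. Both sides kill $v_w$ unless $\wt(w)=\mu$. If
$\wt(w)=\mu$, apply $c_2(\omega),\dots,c_n(\omega)$ to $v_w$ in turn.
The factor $c_j(\omega)$ sums over all ways of changing $\omega_{ij}$
letters $j$ into $i$, simultaneously for all $i<j$. The earlier factors
neither create nor remove a letter $j$. So the positions available to
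$c_j(\omega)$ are exactly the $\mu_j$ positions where $w$ has the
letter $j$, and no other factor changes them. If some
$\omega_{jj}=\mu_j-\sum_{i<j}\omega_{ij}$ is negative, there are too
few positions and the result is zero. Otherwise each word $u$ in the
definition of $\xi_\omega v_w$ arises exactly once, and no other word
arises.
\end{proof}

Put $J_j=C_j\cap\Ker\rho$, and let $\eta_j\in B$ be the indicator
function of $\{z\mid z_j<0\}$. Note that $J_1=B\bar e$ and
$\eta_j\in B\bar e$.

\begin{lemma}\label{column}
For $2\le j\le n$, the idempotent $\eta_j$ is triangular in $C_j$, and
\[
J_j=C_jJ_{j-1}+\eta_jC_j .
\]
\end{lemma}

\begin{proof}
The degree of a monomial in $A_j$ has non-positive $j$-th coordinate.
By~\eqref{shift}, this gives $C_j\eta_j\subset\eta_jC_j$.

Since $\rho(\eta_j)=0$, the right-hand side of the formula lies in
$J_j$. Conversely, $C_j=C_j\bar e\oplus C_je$. By Lemma~\ref{action}
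and the independence of the $\xi_\omega$, the space $J_j$ is spanned by
$C_j\bar e\subset C_jJ_{j-1}$ together with those $x_\omega\in C_j$ for
which some $\omega_{ll}$ is negative. Take such an $x_\omega$, and put
$\mu=\mu(\omega)$. For $l>j$ we have $\omega_{ll}=\mu_l\ge0$, so two
cases remain.

If $l<j$, then
$x_\omega=c_j(\omega)\cdot c_{j-1}(\omega)\cdots c_2(\omega)\chi_\mu$.
The second factor is $x_{\omega'}\in C_{j-1}$ for a matrix $\omega'$
with the same $l$-th column as $\omega$. By Lemma~\ref{action}, it lies
in $J_{j-1}$.

If $l=j$, then the $j$-th coordinate of $\mu+\deg e^{(\omega)}$ is
$\mu_j-\sum_{i<j}\omega_{ij}=\omega_{jj}<0$. Hence
$x_\omega=\eta_jx_\omega$ by~\eqref{shift}.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{presentation}
The map $\rho$ induces an isomorphism $C/C\bar eC\cong S^+(n,r)$. The
classes of the monomials $x_\omega$, $\omega\in T(n,r)$, form a basis
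of $C/C\bar eC$.
\end{theorem}

\begin{proof}
By Lemma~\ref{action}, the image of $\rho$ is $S^+$, and these
monomials map to a basis of it. Clearly $C\bar eC\subset\Ker\rho$.
Since $J_1$ and all $\eta_j$ lie in $C\bar eC$, Lemma~\ref{column}
gives $J_j\subset C\bar eC$ by induction on $j$. For $j=n$ this is the
reverse inclusion.
\end{proof}

\begin{theorem}\label{strong}
The ideal $C\bar eC$ of $C$ is strong idempotent. All the conclusions
of Lemma~\ref{standard} hold for $R=C$ and $S=S^+$.
\end{theorem}

\begin{proof}
Regard $S^+$ as a right $C$-module through $\rho$. It is killed by
every $\eta_j$. By Lemma~\ref{column}, Proposition~\ref{step} applies
to each inclusion $C_{j-1}\subset C_j$, and gives
\[
\Tor_i^{C}(S^+,S^+)=\Tor_i^{C_n}(S^+,C_n/J_n)\cong\dots\cong
\Tor_i^{C_1}(S^+,C_1/J_1).
\]
The last group vanishes for $i>0$, because $C_1/J_1\cong Be$ is
projective over $C_1=B$. Now apply Lemma~\ref{standard}.
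\end{proof}

We turn to resolutions. The ideal $\rho(A_+B)$ of $S^+$ is spanned by
the $\xi_\omega$ with $\omega$ not diagonal. It is nilpotent, since
these operators decrease the sum of the letters of a word. It is
complemented by the span of the orthogonal idempotents
$\xi_{\diag(\lambda)}$, $\lambda\in\Lambda$. Thus
\begin{equation}\label{radical}
\rad S^+=\rho(A_+B).
\end{equation}
The simple $S^+$-modules are therefore the one-dimensional modules
$\K_\lambda$, on which $\xi_{\diag(\lambda)}$ acts as $1$ and every
other $\xi_\omega$ as $0$. A projective resolution $(P_\bullet,d)$ over
$S^+$ is \emph{minimal} if $d(P_i)\subset(\rad S^+)P_{i-1}$ for all
$i>0$. For $\Psi$-graded resolutions over $A$ the definition is the
same, with the graded radical $A_+$ in place of $\rad S^+$.

Let $\lambda\in\Lambda$, and let $M$ be a $\Psi$-graded $A$-module.
Extend the action of $A$ to $C$ by letting $f\in B$ act on $M_\gamma$
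as the scalar $f(\lambda+\gamma)$. Denote this $C$-module by
$M[\lambda]$, and define
\[
F_\lambda(M)=S^+\otimes_CM[\lambda].
\]
This is the composite functor constructed in~\cite{sy}. The module
$F_\lambda(M)$ is a quotient of the space
$\bigoplus_{\lambda+\gamma\in\Lambda}M_\gamma$. So it is
finite-dimensional whenever all $M_\gamma$ are, and in particular when
$M$ is finitely generated.

\begin{theorem}\label{functor}
Let $\lambda\in\Lambda(n,r)$. If $P_\bullet$ is a $\Psi$-graded
projective resolution of $\K_A$, then $F_\lambda(P_\bullet)$ is a
projective resolution of $\K_\lambda$ over $S^+(n,r)$. If $P_\bullet$
is minimal, then so is $F_\lambda(P_\bullet)$.
\end{theorem}

\begin{proof}
The functor $M\mapsto M[\lambda]$ is exact and preserves direct sums.
It sends the free module on one generator of degree $\gamma$ to the
projective module $C\chi_{\lambda+\gamma}$, so it preserves
projectives. It sends $\K_A$ to $\K_\lambda$, viewed as a $C$-module
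through $\rho$. Hence $P_\bullet[\lambda]$ is a $C$-projective
resolution of $\K_\lambda$, and the first assertion follows from
Theorem~\ref{strong}.

If $d(P_i)\subset A_+P_{i-1}$, then the image of $F_\lambda(d)$ lies in
$\rho(A_+)F_\lambda(P_{i-1})$. By~\eqref{radical}, the resolution
$F_\lambda(P_\bullet)$ is then minimal.
\end{proof}

The proof in~\cite{sy} also yields a version of Theorem~\ref{strong}
for a finite-dimensional truncation of $C$. We did not need it above,
but it follows quickly. A set $Y\subset\Z^n$ is \emph{convex} if
$y,\,y+\gamma+\delta\in Y$ with $\gamma,\delta\in\Psi$ implies
$y+\gamma\in Y$. Put $C(Y)=C/C(1-\chi_Y)C$. The set used in~\cite{sy}
is the interval $\Lambda^1(n,r)$ between $(0,\dots,0,r)$ and
$(r,0,\dots,0)$ in the dominance order.

\begin{corollary}
For every convex set $Y\supset\Lambda$, the kernel of $C(Y)\to S^+$ is
strong idempotent.
\end{corollary}

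\begin{proof}
The sets $U=Y+\Psi$ and $U\setminus Y$ are stable under addition of
$\Psi$, the second by convexity. So $\chi_U$ and $\chi_{U\setminus Y}$
are triangular in $C$. By Lemma~\ref{support}, $S^+$ has a
$C$-projective resolution $P_\bullet$ on which $\chi_U$ acts as the
identity. On modules $M$ with this property, the functor
$C(Y)\otimes_CM=M/\chi_{U\setminus Y}M$ is exact. Hence
$C(Y)\otimes_CP_\bullet$ is a $C(Y)$-projective resolution of $S^+$,
and
\[
\Tor_i^{C(Y)}(S^+,S^+)=H_i(S^+\otimes_CP_\bullet)=\Tor_i^C(S^+,S^+)=0
\qquad(i>0).
\]
Lemma~\ref{standard} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{apt}
M.~Auslander, M.~I. Platzeck and G.~Todorov, \emph{Homological theory
of idempotent ideals}, Trans. Amer. Math. Soc. \textbf{332} (1992),
667--692.

\bibitem{blm}
A.~A. Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric
setting for the quantum deformation of $\GL_n$}, Duke Math. J.
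\textbf{61} (1990), 655--677.

\bibitem{dsy}
S.~Donkin, A.~P. Santana and I.~Yudin, \emph{Homological properties of
quantised Borel--Schur algebras and resolutions of quantised Weyl
modules}, J. Algebra \textbf{402} (2014), 120--157; arXiv:1304.4885.

\bibitem{doty}
S.~Doty and A.~Giaquinto, \emph{Presenting Schur algebras}, Int. Math.
Res. Not. (2002), no.~36, 1907--1944.

\bibitem{gl}
W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with
applications to representations and sheaves}, J. Algebra \textbf{144}
(1991), 273--343.

\bibitem{green}
J.~A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture
Notes in Math., vol.~830, Springer, 1980.

\bibitem{green2}
J.~A. Green, \emph{On certain subalgebras of the Schur algebra}, J.
Algebra \textbf{131} (1990), 265--280.

\bibitem{kostant}
B.~Kostant, \emph{Groups over $\Z$}, Algebraic Groups and Discontinuous
Subgroups, Proc. Sympos. Pure Math., vol.~9, Amer. Math. Soc., 1966,
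pp.~90--98.

\bibitem{santana}
A.~P. Santana, \emph{The Schur algebra $S(B^+)$ and projective
resolutions of Weyl modules}, J. Algebra \textbf{161} (1993), 480--504.

\bibitem{sy}
A.~P. Santana and I.~Yudin, \emph{The Kostant form of $\U(sl_n^+)$ and
the Borel subalgebra of the Schur algebra $S(n,r)$}, arXiv:0803.4382
(2008).

\bibitem{advances}
A.~P. Santana and I.~Yudin, \emph{Characteristic-free resolutions of
Weyl and Specht modules}, Adv. Math. \textbf{229} (2012), 2578--2601;
arXiv:1104.1959.

\bibitem{twisted}
A.~P. Santana and I.~Yudin, \emph{Stratifying ideals and twisted
products}, arXiv:1409.5989 (2014).

\bibitem{borel}
D.~J. Woodcock, \emph{Borel Schur algebras}, Comm. Algebra \textbf{22}
(1994), 1703--1721.

\bibitem{vanishing}
D.~J. Woodcock, \emph{A vanishing theorem for Schur modules}, J.
Algebra \textbf{165} (1994), 483--506.

\end{thebibliography}
\end{document}
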